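\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{\boldmath The Weyl Gauge Boson and the Spectral Index of Scale Symmetric Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study inflation in the Higgs--dilaton sector of the Standard Model embedded in Weyl geometry, keeping the Weyl gauge boson instead of assuming that it decouples. When inflation is followed to its end, the classical model gives $n_s<0.9686$ for $N\le 60$ $e$-folds, below the value $0.974\pm0.003$ obtained from CMB and BAO data. The mass of the Weyl boson changes strongly along the inflationary trajectory, and we compute its one-loop potential for every quadratic subtraction function. With a dilaton-dependent subtraction scale, this term raises $n_s$. At leading order in $1/N$, the Weyl gauge coupling $q$ can bring $n_s$ to any value up to unity, also when Standard Model loops lower it. Explicit points give $n_s=0.974$ with $52<N<58$, $r=(3.7$--$4.8)\times10^{-3}$ and $q=(3$--$5)\times10^{-3}$. No new field or higher-dimensional operator is added. The same mechanism works in Weyl $R^2$ inflation, where the unitarity cutoff is Planckian.
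}

\begin{document}
\maketitle
\flushbottom

%=====================================================================
\section{Introduction}

Weyl geometry turns scale symmetry into a gauge symmetry. The Planck mass then comes from the expectation value of a dilaton, and the gauge field $\omega_\mu$ becomes massive through the Stueckelberg mechanism \cite{GL}. Such theories have flat inflationary potentials, driven either by a non-minimally coupled scalar \cite{GL,LM} or by the square of the Weyl curvature \cite{FHNR,G19,TW}. Their classical predictions are those of Higgs--dilaton inflation \cite{GRSZ,BKRS}, with $n_s\lesssim1-2/N$.

Recent data favour a larger spectral index. ACT, Planck and DESI together give $n_s=0.9743\pm0.0034$ \cite{ACT}. A combination that includes SPT and BICEP/Keck gives $n_s=0.9728\pm0.0029$ and $r<0.035$, or $n_s=0.9682\pm0.0032$ without the BAO data \cite{Balkenhol}. In Weyl gravity, $n_s$ has been shifted by adding cubic or exponential functions of the curvature \cite{WTW,Wang}. In Higgs inflation, Standard Model (SM) loops lower $n_s$ or leave it unchanged away from a tuned inflection point, which has been read as evidence for new TeV-scale particles \cite{McDonald}. In the Starobinsky model, loops of additional matter fields can raise it \cite{Ellis}. The loop of $\omega_\mu$ has been used to generate the Planck scale \cite{Oda}, but we know of no calculation of its effect on the spectral index in these models.

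Our starting point is the work of Lalak and Michalak \cite{LM}. They report that the Higgs--dilaton model in Weyl geometry can match the measured $n_s$, with $r\lesssim10^{-3}$. The agreement is reached by adjusting the value of $\eta_V$ at which inflation is taken to stop. They also neglect $\omega_\mu$, assuming $q\gtrsim1$, and name smaller $q$ as the main open problem. We remove both restrictions. The new results are the following:
\begin{enumerate}
\item A finite-$N$ bound on $n_s$, valid for all $q$ and all dilaton couplings. It sharpens the leading-order result of \cite{GRSZ} and shows that the classical model cannot reach the range used in \cite{LM}.
\item The one-loop potential of the Weyl boson for every quadratic subtraction function. It does not decouple at large $q$, except for one such function.
\item A demonstration that, with the subtraction scale $\mu\propto\phi_0$, this loop gives the measured $n_s$ with a true end of inflation. Unlike \cite{WTW,Wang,Ellis} and the remedy proposed in \cite{McDonald}, this uses only a field and a coupling that the gauge symmetry already requires.
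\end{enumerate}
The third result depends on the subtraction function, as loop results in Higgs inflation generally do \cite{BS,Hamada}. We show this dependence explicitly.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:tree} derives the slow-roll formulas and the classical bound. Section~\ref{sec:loop} treats the one-loop potential and its predictions, and Section~\ref{sec:unit} discusses unitarity and neglected terms. Appendix~\ref{app:f} collects the properties of the loop functions. Appendix~\ref{app:N} bounds the number of $e$-folds. All model predictions in the paper are evaluations of closed formulas.

%=====================================================================
\section{Scalar Sector and the Weyl Vector Field}
\label{sec:model}

We follow the conventions of \cite{LM} and write $M$ for the reduced Planck mass. For the dilaton $\phi_0$ and the neutral Higgs field $\phi_1$,
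\begin{equation}
\frac{\mathcal L}{\sqrt g}=-\frac{\rho^2}{12}\tilde R-\frac14F_{\mu\nu}F^{\mu\nu}
+\frac12\sum_{i=0,1}(\tilde D_\mu\phi_i)^2-\lambda_0\phi_0^4-\lambda_1\phi_0^2\phi_1^2-\lambda_2\phi_1^4 ,
\label{L}
\end{equation}
where $\rho^2=\xi_0\phi_0^2+\xi_1\phi_1^2$, $\tilde D_\mu=\partial_\mu-\frac q2\omega_\mu$ and $\tilde R=R-3q\nabla_\mu\omega^\mu-\frac32q^2\omega_\mu\omega^\mu$. The couplings $\lambda_0$ and $\lambda_1$ are fixed by the vacuum energy and the electroweak scale, and are negligible during inflation. We take $\xi_0>0$, and $\lambda_2>0$ at the inflationary scale.

Define $K=\rho^2+\phi_0^2+\phi_1^2$ and $\hat\omega_\mu=\omega_\mu-q^{-1}\partial_\mu\ln K$. In the Einstein gauge $\rho^2=6M^2$, the Lagrangian becomes \cite{GL,LM}
\begin{equation}
\frac{\mathcal L}{\sqrt g}=-\frac{M^2}{2}R+\frac12\sum_i(\partial\phi_i)^2-\frac{(\partial K)^2}{8K}-V
-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12m_\omega^2\hat\omega_\mu\hat\omega^\mu,\qquad m_\omega^2=\frac{q^2K}{4}.
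\label{LE}
\end{equation}
This is quadratic in $\hat\omega_\mu$. Hence $\hat\omega_\mu=0$ is a solution in any background, and the vector does not mix with scalar or metric perturbations. The classical spectra are therefore independent of $q$.

We use the gauge-invariant variables
\begin{equation}
x=\frac{\xi_0\phi_0^2}{\xi_1\phi_1^2},\qquad
t=\frac{(1+\xi_1)\phi_1^2}{A\phi_0^2}=\frac{\varsigma}{x},\qquad
A=1+\xi_0,\qquad \varsigma=\frac{\xi_0(1+\xi_1)}{\xi_1A}.
\end{equation}
Here $t$ is $\tau^2$ of \cite{LM}, and $K=A\phi_0^2(1+t)$. The variable $x$ grows during inflation. Substituting $\phi_0^2=6M^2x/[\xi_0(1+x)]$ and $\phi_1^2=6M^2/[\xi_1(1+x)]$ in (\ref{LE}) gives the canonical inflaton $\sigma$, the potential and the vector mass:
\begin{gather}
d\sigma^2=\frac{3M^2}{2A}\Big(1+\frac{1+Ax}{\xi_1}\Big)\frac{dx^2}{x(x+\varsigma)(1+x)^2},\qquad
V=\frac{V_0}{(1+x)^2},\qquad V_0=\frac{36\lambda_2M^4}{\xi_1^2},
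\label{kin}\\
m_\omega^2=m_0^2\,\frac{x+\varsigma}{1+x},\qquad m_0^2=\frac{3q^2AM^2}{2\xi_0}.
\label{mw}
\end{gather}
The $W$, $Z$ and top masses are almost constant for $x\ll1$. In contrast, $m_\omega^2$ changes by a factor of order $1/\xi_0$ along the plateau.

The parameter range of \cite{LM} is $\xi_0\lesssim0.019$ and $\xi_1>10^{4.4}$, with $V_0<1.9\times10^{-9}M^4$. From now on we drop relative corrections of order $1/\xi_1$, so that $\varsigma=\xi_0/A$. We call this the \emph{Higgs-driven} realization.

The same formulas describe a \emph{curvature-driven} realization. Add to (\ref{L}) the dimension-four term $\tilde R^2/(576\lambda_\chi)$, which is equivalent to $-\frac1{12}\chi\tilde R-\lambda_\chi\chi^2$ with an auxiliary field $\chi$. Then (\ref{LE}) holds with $\rho^2\to\rho^2+\chi$. Take $\xi_1$ negative and of order one, for instance the conformal value $-1$. On the plateau the Higgs field has a positive mass squared $\simeq-2\xi_1H^2$ and stays at the origin. Equations (\ref{kin}) and (\ref{mw}) then hold with $\xi_1\phi_1^2\to\chi$, $V_0=36\lambda_\chi M^4$ and no $1/\xi_1$ terms. This is Weyl $R^2$ inflation \cite{FHNR,G19,TW}.

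%=====================================================================
\section{Slow-Roll Inflation at Tree Level}
\label{sec:tree}

To cover the next section as well, we allow a general potential and define
\begin{equation}
V=\frac{V_0\,\ell(t)}{(1+x)^2},\qquad
\gamma=\frac{d\ln\ell}{d\ln t},\qquad \dot\gamma=\frac{d\gamma}{d\ln t},\qquad D=2x+(1+x)\gamma .
\label{Vgen}
\end{equation}
Since $d\ln V/dx=-D/[x(1+x)]$, equation (\ref{kin}) gives
\begin{equation}
\epsilon_V=\frac A3(1+t)D^2,\qquad
\frac{dx}{d\ln a}=\frac{2A}{3}(1+x)(x+\varsigma)D .
\label{eps}
\end{equation}
Inflation ends at the point $x_e$ where $\epsilon_V=1$. A mode that leaves the horizon at $x_*$ does so
\begin{equation}
N=\frac{3}{2A}\int_{x_*}^{x_e}\frac{dx}{(1+x)(x+\varsigma)D}
\label{N}
\end{equation}
$e$-folds earlier. At first order in slow roll, $r=16\epsilon_V$ and $1-n_s=6\epsilon_V-2\eta_V=2\epsilon_V+d\ln\epsilon_V/d\ln a$. Using $dD/dx=2+\gamma-(1+x)\dot\gamma/x$, we find
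\begin{equation}
1-n_s=2\epsilon_V+\frac{2A}{3}(1+x)\Big[(2+\gamma)(2x+\varsigma)-t\gamma-2(1+t)(1+x)\dot\gamma\Big].
\label{ns}
\end{equation}

At tree level $\gamma=0$. In terms of $w=A(x+\varsigma/2)\ge x$,
\begin{equation}
\epsilon_V=\frac{4}{3A}\Big(w^2-\frac{\xi_0^2}{4}\Big)\le\frac43w^2,\qquad
1-n_s=2\epsilon_V+\frac83(1+x)w>\frac83w .
\label{tree1}
\end{equation}
The first relation implies $w_e\ge\sqrt3/2$. Therefore
\begin{equation}
N=\frac34\int_{w_*}^{w_e}\frac{dw}{(1+x)(w^2-\xi_0^2/4)}
\ge\frac34\int_{w_*}^{\sqrt3/2}\frac{dw}{(1+w)w^2}
>\frac34\Big[\frac1{w_*}-\ln\Big(1+\frac1{w_*}\Big)\Big]-0.3 .
\label{tree2}
\end{equation}
The right-hand side decreases with $w_*$, so the second relation in (\ref{tree1}) gives
\begin{equation}
N>\frac{2}{1-n_s}-\frac34\ln\Big(1+\frac{8}{3(1-n_s)}\Big)-0.3
\qquad\text{for all }\xi_0>0\text{ and all }q .
\label{nogo}
\end{equation}
Thus $N\le60$ implies $n_s<0.9686$. The value $n_s=0.971$ needs $N>65$, and $n_s=0.974$ needs $N>73$.

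Larger values of $n_s$ appear in \cite{LM} because $e$-folds are counted there from a point on the plateau, such as $\eta_V=-0.0095$. Nothing stops inflation at that point. There, (\ref{tree1}) gives $w<0.0073$, and (\ref{tree2}) shows that more than $98$ $e$-folds remain. Agreement with $n_s=0.974$ must therefore come from quantum effects.

%=====================================================================
\section{Slow-Roll Inflation at One Loop}
\label{sec:loop}

The quantum theory is specified by two choices.
\begin{enumerate}
\item \textbf{Subtraction function.} Dimensional regularization preserves Weyl symmetry if $\mu$ is a homogeneous function of the fields \cite{SZ,G15}. We consider
\begin{equation}
\mu^2\propto\phi_0^2\,(1+\kappa t),\qquad\kappa\ge0 .
\end{equation}
The case $\kappa=0$ is $\mu\propto\phi_0$, the analogue of Jordan-frame renormalization. The case $\kappa=1$ is $\mu^2\propto K$, suggested in \cite{GL}. The case $\kappa=1/\varsigma$ is $\mu^2\propto\rho^2$, a constant $\mu$ in the Einstein frame. Reference \cite{LM} uses $\kappa=0$ for the beta functions and $\kappa=1/\varsigma$ for the potential. These are different theories.

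\item \textbf{Renormalization conditions.} We use $\lambda_0$, $\lambda_1$ and $\lambda_2$ to fix the vacuum energy, the Higgs mass and the quartic coupling at the vacuum, $t\simeq0$. As in \cite{LM}, no higher-dimensional operators are added by hand.
\end{enumerate}

The integral over $\hat\omega_\mu$ in (\ref{LE}) is Gaussian. It gives the Coleman--Weinberg term \cite{CW}
\begin{equation}
V_\omega=\frac{3m_\omega^4}{64\pi^2}\Big(\ln\frac{m_\omega^2}{\mu^2}-\frac56\Big)
=\frac{3q^4A^2\phi_0^4}{1024\pi^2}\,(1+t)^2\Big[\ln\frac{1+t}{1+\kappa t}+\text{const}\Big].
\label{CW}
\end{equation}
The terms $\phi_0^4$, $\phi_0^4t$ and $\phi_0^4t^2$ are the three operators of the tree-level potential. The renormalization conditions therefore remove the second-order Taylor polynomial of (\ref{CW}) in $t$, and the constant drops out.\footnote{In the curvature-driven case the corresponding operators are $\phi_0^4$, $\chi\phi_0^2$ and $\chi^2$. The second is absorbed in $\xi_0$ by a shift of $\chi$.} What remains is fixed by the third derivative,
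\begin{equation}
\frac{d^3}{dt^3}\Big[(1+t)^2\ln\frac{1+t}{1+\kappa t}\Big]=\frac{2(1-\kappa)^3}{(1+t)(1+\kappa t)^3}.
\end{equation}
Taylor's formula with integral remainder, together with $A^2\phi_0^4t^2=(1+\xi_1)^2\phi_1^4$, gives a potential of the form (\ref{Vgen}) with
\begin{gather}
\ell(t)=\ell_{\rm SM}(t)+\beta f_0(t;\kappa),\qquad
f_0(t;\kappa)=(1-\kappa)^3\,t\int_0^1\frac{(1-u)^2\,du}{(1+tu)(1+\kappa tu)^3},
\label{ell}\\
\beta=\frac{3q^4(1+\xi_1)^2}{1024\pi^2\lambda_2}=\frac{27q^4M^4}{256\pi^2V_0}.
\label{beta}
\end{gather}
The factor $\ell_{\rm SM}$ contains the tree term and the SM loops. The last form of $\beta$ holds in both realizations.

\subsection{Dependence on the Subtraction Function}

The Weyl boson term has the sign of $1-\kappa$ for all $t$, and it vanishes only for $\kappa=1$. In the parameter range of \cite{LM}, $\beta>5\times10^6q^4$. Making the vector heavy therefore increases its effect.

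For a constant Einstein-frame $\mu$ this gives a sharp limit on $q$. In this case $\ell_{\rm SM}$ is nearly constant on the plateau, and we set it to one. Let $y=m_\omega^2/m_0^2\in(\varsigma,1)$ and $B=3m_0^4/(64\pi^2)=\beta V_0/\varsigma^2$. Then
\begin{gather}
V=V_0\frac{(1-y)^2}{(1-\varsigma)^2}+B\Big(y^2\ln y-\frac32y^2+2y-\frac12\Big),\\
\frac{dV}{dy}=-2(1-y)\Big[\frac{V_0}{(1-\varsigma)^2}-B\,j(y)\Big],\qquad j(y)=1+\frac{y\ln y}{1-y}.
\end{gather}
The function $j$ is decreasing, because $j'=(\ln y+1-y)/(1-y)^2<0$. So the potential slopes towards the vacuum over the whole range if and only if $\beta\le\varsigma^2/[(1-\varsigma)^2j(\varsigma)]$. For $\varsigma\le0.02$ this requires $\beta<1.14\,\varsigma^2$. With $V_0<1.9\times10^{-9}M^4$ we obtain
\begin{equation}
q<0.022\sqrt{\xi_0}\lesssim3\times10^{-3}\qquad(\kappa=1/\varsigma).
\label{qbound}
\end{equation}
For $q\sim1$ the one-loop potential has no plateau and becomes negative at large field values.

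We now adopt $\kappa=0$. At fixed $\phi_0$ this is the ordinary $\overline{\rm MS}$ scheme. The loop function and its logarithmic derivatives $f_1=tf_0'$ and $f_2=tf_1'$ are, with $L=\ln(1+t)$,
\begin{equation}
f_0=\frac{(1+t)^2L}{t^2}-\frac1t-\frac32,\qquad
f_1=1+\frac2t-\frac{2(1+t)L}{t^2},\qquad
f_2=\frac{2(2+t)L}{t^2}-\frac4t .
\label{f}
\end{equation}
All three are positive (Appendix~\ref{app:f}). For $t\ll1$, $f_0\simeq t/3$. This is an operator $\phi_1^6/\phi_0^2$ of the type found for scalar loops in \cite{G15}, now generated by the heavy vector. For $t\gg1$, $f_0\simeq\ln t-\frac32$. The Weyl boson then contributes to the running of $\lambda_2$ like a $Z$ boson with coupling $q\sqrt{1+\xi_1}$.

In the Higgs-driven realization we write $\gamma_{\rm SM}=d\ln\ell_{\rm SM}/d\ln t$. At one loop the $W$, $Z$ and top quark give
\begin{equation}
\ell_{\rm SM}=1+b\ln\frac{t}{t_*},\qquad
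b=\frac{3}{1024\pi^2\lambda_2}\Big[2g_2^4+(g_1^2+g_2^2)^2-16y_t^4\Big],
\label{b}
\end{equation}
with the couplings normalized at horizon exit. We treat $b$ as an input. A negative $b$ lowers $n_s$, which is the direction found in \cite{McDonald}. In the curvature-driven realization the SM fields are massless during inflation and $\ell_{\rm SM}=1$.

\subsection{The Spectral Index}
\label{sec:largeN}

We first work at leading order in $1/N$, with $x$, $\xi_0$, $\beta$ and $\gamma_{\rm SM}$ of order $1/N$ and $t=\xi_0/x$ arbitrary. Then $\gamma=\gamma_{\rm SM}+\beta f_1$, and (\ref{eps})--(\ref{ns}) reduce to
\begin{gather}
N=\frac32\int_{x_*}^\infty\frac{dx}{(x+\xi_0)(2x+\gamma)},\qquad r=\frac{16}{3}(1+t)(2x+\gamma)^2,
\label{lN1}\\
1-n_s=\frac43(2x+\xi_0)-\frac23\,t\gamma-\frac43(1+t)\dot\gamma .
\label{lN2}
\end{gather}
For $\gamma=0$ these give the known classical results \cite{GRSZ},
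\begin{equation}
1-n_s^{\rm cl}=\frac{4\xi_0}{3}\coth\frac{2\xi_0N}{3},\qquad
r^{\rm cl}=\frac{16\xi_0^2}{3\sinh^2(2\xi_0N/3)} .
\label{cl}
\end{equation}

Fix $N$ and $\xi_0$. Let $\gamma_{\rm SM}$ be any smooth non-decreasing function of $t$ that grows at most logarithmically at both ends. This includes a constant of either sign. Assume that the model with $\beta=0$ gives more than $N$ $e$-folds, which is automatic if $\gamma_{\rm SM}\le0$. Then (\ref{lN1}) and (\ref{lN2}) have three properties:
\begin{itemize}
\item[(i)] Every $n_s$ between its value at $\beta=0$ and $1$ is attained for some $\beta>0$.
\item[(ii)] If $\gamma_{\rm SM}=0$, then $n_s$ increases strictly with $\beta$. A measurement of $n_s$ and of the scalar amplitude then fixes $q$.
\item[(iii)] If $\gamma_{\rm SM}=0$, then $r>r^{\rm cl}$ for all $\beta>0$.
\end{itemize}

To prove (i), regard $x_*(\beta)$ as the result of following $dx/d\ln a=\frac23(x+\xi_0)(2x+\gamma)$ backwards from $x=\infty$ for $N$ $e$-folds. The flow is regular in $1/x$ at the starting point. Since $f_1>0$, $x_*$ is continuous and strictly decreasing in $\beta$ as long as it is positive.

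Appendix~\ref{app:f} shows that $(x+\xi_0)f_1=\xi_0k(t)$ with $k\ge\frac13$. The assumptions on $\gamma_{\rm SM}$ then give $(x+\xi_0)(2x+\gamma)\ge x^2+\beta\xi_0/3-C$, with $C$ independent of $\beta$. For large $\beta$ the flow thus reaches $x=0$ in fewer than $N$ $e$-folds. Hence there is a finite $\beta_{\max}$ such that $x_*\to0$ and $t_*\to\infty$ as $\beta\to\beta_{\max}$.

At $\beta_{\max}$, $\gamma$ must be positive at large $t$. Otherwise, being non-decreasing, it would satisfy $\gamma\le0$ everywhere, and $x_*$ would stay above its classical value. So $t_*\gamma\to+\infty$, while $\dot\gamma\ge0$. By (\ref{lN2}), $n_s$ exceeds $1$ before $\beta_{\max}$ is reached, and continuity gives (i). As long as $n_s\le1$, (\ref{lN2}) also gives $t\gamma\le2(2x+\xi_0)$. Hence $\epsilon_V=\mathcal O(N^{-2})$ and slow roll holds at horizon exit.

For (ii), write (\ref{lN2}) as
\begin{equation}
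1-n_s=\frac43(2x_*+\xi_0)-\frac23\beta P(t_*),\qquad P=tf_1+2(1+t)f_2 .
\end{equation}
The function $P$ is positive and increasing (Appendix~\ref{app:f}). Raising $\beta$ lowers $x_*$ and raises $t_*$, so both terms decrease. The amplitude $A_s=V/(24\pi^2M^4\epsilon_V)$ then fixes $V_0$, and (\ref{beta}) fixes $q$.

For (iii), let $Q(x)=x(x+\xi_0)+\frac12\beta\xi_0k$, so that $N=\frac34\int_{x_*}^\infty dx/Q$. Let $Q_0$ and $x_0>x_*$ be the corresponding quantities for $\beta=0$. Since $k$ decreases with $x$, for $s>0$ we have
\begin{equation}
Q(x_*+s)\le Q(x_*)+s(s+2x_*+\xi_0),\qquad Q_0(x_0+s)=Q_0(x_0)+s(s+2x_0+\xi_0).
\end{equation}
The two integrals for $N$ can be equal only if $Q(x_*)>Q_0(x_0)$. Therefore
\begin{equation}
r=\frac{64}{3}\frac{Q(x_*)^2}{x_*(x_*+\xi_0)}>\frac{64}{3}Q_0(x_0)=r^{\rm cl}.
\end{equation}

The result is elementary when $\xi_0\ll1/N$ at fixed $c=\beta\xi_0/6$. For $\gamma_{\rm SM}=0$ we have $\gamma=\dot\gamma=2c/x$ and $x_*=\sqrt c\,\cot(\vartheta/2)$, where $\vartheta=\frac83\sqrt c\,N$. This gives
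\begin{equation}
n_s=1-\frac2N\,\vartheta\cot\vartheta,\qquad
r=\frac{12}{N^2}\frac{\vartheta^2}{\sin^2\vartheta},\qquad
\frac{dn_s}{d\ln k}=-\frac r6,\qquad
q^4\xi_0=\frac{144\pi^4A_s\,\vartheta^4}{N^4\sin^2\vartheta}.
\label{closed}
\end{equation}
For $N=55$, $n_s=0.974$ corresponds to $\vartheta\simeq0.90$ and $r\simeq5\times10^{-3}$. In this limit the deformation has the same form as that of a negative $R^3$ term in the Starobinsky model \cite{Huang,CLP}. There the sign and the coefficient are put in by hand, whereas here they follow from (\ref{ell}). The same formulas hold for any $0\le\kappa<1$, with $\beta\to(1-\kappa)^3\beta$ and $q^4\to(1-\kappa)^3q^4$.

\subsection{Explicit Points at Finite $N$}

We now return to the full expressions (\ref{eps})--(\ref{ns}), with
\begin{equation}
\ell=1+b\ln\frac t{t_*}+\beta f_0,\qquad \gamma=\frac{b+\beta f_1}{\ell},\qquad \dot\gamma=\frac{\beta f_2}{\ell}-\gamma^2 .
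\label{full}
\end{equation}
Given $(\varsigma,b,\beta,t_*)$, the observables follow by substitution. Appendix~\ref{app:N} bounds the integral (\ref{N}) on both sides. We normalize to $A_s=2.1\times10^{-9}$ \cite{Planck}. Table~\ref{tab:points} lists four points.

\begin{table}[t]
\centering
\caption{Points with $\mu\propto\phi_0$ and inflation ending at $\epsilon_V=1$. The first four rows are inputs, and $\xi_0=\varsigma/(1-\varsigma)$. The intervals for $N$ are analytic bounds on (\ref{N}).}
\label{tab:points}
\begin{tabular}{lcccc}
\hline\hline
 & I & II & III & IV\\
\hline
$\varsigma$ & 0.005 & 0.010 & 0.015 & 0.010\\
$b$ & 0 & 0 & 0 & $-0.01$\\
$\beta$ & 0.032 & 0.0105 & 0.0069 & 0.0376\\
$t_*$ & 1/2 & 4/3 & 5/2 & 1\\
\hline
$N$ & 53.2--53.9 & 56.0--57.1 & 54.5--56.1 & 52.0--55.9\\
$n_s$ & 0.974 & 0.974 & 0.974 & 0.974\\
$10^3\,r$ & 4.8 & 4.0 & 4.1 & 3.7\\
$10^{10}\,V_0/M^4$ & 1.50 & 1.27 & 1.29 & 1.16\\
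$10^3\,q$ & 4.6 & 3.3 & 3.0 & 4.5\\
$m_0$ [$10^{17}$ GeV] & 1.9 & 1.0 & 0.74 & 1.3\\
\hline
\end{tabular}
\end{table}

Points I--III apply to the curvature-driven realization, and to the Higgs-driven one when the SM running is negligible. Point III has $\xi_0=10^{-1.82}$, between the two benchmark values of \cite{LM}. Point IV includes a negative SM running. Without the Weyl boson, (\ref{lN1}) and (\ref{lN2}) would give $n_s\simeq0.95$ there. At all four points $\beta f_0(t_*)$ is at most about one per cent, so the loop is a small correction to the height of the potential.

\subsection{Tensor Modes}

The points of Table~\ref{tab:points} have $r=(3.7$--$4.8)\times10^{-3}$ at the pivot scale of $n_s$. This is about four times the upper value reported in \cite{LM}, and well below the present limit. More generally, property (iii) and (\ref{cl}) give $r>2.7\times10^{-3}$ at leading order in $1/N$, for $\gamma_{\rm SM}=0$, $\xi_0\le0.019$ and $N\le60$. Planned B-mode experiments aim at $\sigma(r)\simeq10^{-3}$ \cite{Balkenhol} and can test this range.

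A measurement of $r$ also separates the loop effect from an unusually long classical inflation. Equation (\ref{cl}) implies $r^{\rm cl}=3(1-n_s)^2-16\xi_0^2/3$ for any $N$. At $n_s=0.974$ this is at most about $2\times10^{-3}$, roughly half of the values in Table~\ref{tab:points}.

%=====================================================================
\section{Unitarity and Neglected Corrections}
\label{sec:unit}

For small $q$ the Weyl boson belongs to the low-energy theory, so its longitudinal mode must be checked. At energies above $m_\omega$ we may set $\hat\omega_\mu=2\partial_\mu\pi/q$, which gives the kinetic term $\frac12K(\partial\pi)^2$. The coupling $q$ drops out. The leading two-body amplitudes are then $s$ times the curvature of the scalar field space.

In the curvature-driven realization, $K=6M^2+\vec\phi^{\,2}$, where $\vec\phi$ collects the dilaton and the four Higgs components. The field-space metric is
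\begin{equation}
d\vec\phi^{\,2}-\big(d\sqrt K\big)^2+K\,d\pi^2=d\vec\phi^{\,2}+dX_1^2-dX_0^2,\qquad
X_0=\sqrt K\cosh\pi,\quad X_1=\sqrt K\sinh\pi .
\end{equation}
This is the hyperboloid $X_0^2-X_1^2-\vec\phi^{\,2}=6M^2$, whose curvature is $-1/(6M^2)$ everywhere. Such non-compact sigma models in Weyl gravity were studied in \cite{AL,Lee}. The cutoff is Planckian both in the vacuum and during inflation. Points I--III have $m_0\le0.08M$, so the vector stays below it throughout.

In the Higgs-driven realization, $K=6M^2\cosh^2(\sigma/\sqrt6M)$ during inflation. The $(\sigma,\pi)$ plane again has curvature $-1/(6M^2)$. The planes spanned by $\pi$ and a Goldstone boson have curvature $-\partial_\sigma\ln\sqrt K\;\partial_\sigma\ln\phi_1$, which is also Planck suppressed. The lowest cutoff is therefore still the one from $W_LW_L$ scattering, $\Lambda\simeq\sqrt{8\pi}\,\phi_1\sim M/\sqrt{\xi_1}$ \cite{LM}. Using (\ref{beta}),
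\begin{equation}
\frac{m_\omega^2}{\Lambda^2}=\sqrt{\frac{\beta\lambda_2}{3}}\,\Big(1+\frac1t\Big).
\end{equation}
For $\lambda_2\le1/32$ this ratio is below $0.06$ at horizon exit for all four points. The vacuum cutoff $M/\xi_1$ is not raised. As in any model of Higgs inflation, the link to low-energy couplings therefore assumes that the ultraviolet completion adds no further large corrections.

The remaining statements in this section are power-counting estimates, not computed corrections. For the points of Table~\ref{tab:points}:
\begin{itemize}
\item Curvature corrections to (\ref{CW}) have relative size $H^2/(q^2M^2)\lesssim10^{-5}$. Loops of the light scalars, including the finite terms caused by the field dependence of $\mu$, are of order $H^4$.
\item The vector loop changes the kinetic term by a fraction $m_\omega^2/(16\pi^2M^2)<10^{-4}$.
\item Two-loop terms with graviton or inflaton exchange are of order $m_\omega^6/[(16\pi^2)^2M^2]$. This is below $10^{-6}V$ at horizon exit and below $0.03V$ at the end of inflation. At fixed $n_s$ it grows as $\xi_0^{-9/2}$, so the expansion is controlled for $\xi_0\gtrsim3\times10^{-3}$. The limit (\ref{closed}) should be used only as an approximation near the lower end of this range.
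\item Second-order slow-roll terms change $n_s$ by about $10^{-3}$ or less. This can be absorbed in a small change of $q$.
\end{itemize}

%=====================================================================
\section{Conclusions}

The Higgs--dilaton model in Weyl geometry cannot give $n_s=0.974$ classically for $N\le60$, whatever the values of $\xi_0$ and $q$. At one loop the Weyl gauge boson changes this conclusion, because its mass varies strongly along the plateau. Its contribution is given by (\ref{ell}) for every quadratic subtraction function. With a constant Einstein-frame $\mu$, a monotonic plateau requires $q\lesssim3\times10^{-3}$. With $\mu^2\propto K$ the contribution vanishes. With $\mu\propto\phi_0$ it raises $n_s$, and can overcome a negative SM running.

In the last case we found points with $n_s=0.974$, $52<N<58$ and $r\simeq4\times10^{-3}$, with inflation ending at $\epsilon_V=1$. They have $q\simeq(3$--$5)\times10^{-3}$ and a Weyl boson mass near $10^{17}$~GeV. In the curvature-driven realization the result does not depend on the SM running, and the theory is weakly coupled up to the Planck scale.

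Several questions remain. The coupling $q$ is inferred from $n_s$ rather than predicted, and the subtraction function must ultimately be fixed by an ultraviolet completion. The potential rises logarithmically as $\phi_0\to0$, so at our points inflation lasts only of order $10^2$ $e$-folds in total, and its initial conditions deserve study. Reheating, which would fix $N$ and the relic abundance of the Weyl boson, has not been considered.

%=====================================================================
\appendix

\section{Loop Functions}
\label{app:f}

For $\kappa=0$, (\ref{ell}) reads $f_0=t\int_0^1(1-u)^2(1+tu)^{-1}du$. Differentiating gives $f_1=t\int_0^1(1-u)^2(1+tu)^{-2}du$. We integrate by parts, using $t/(1+tu)^2=\partial_u[tu/(1+tu)]$, and define
\begin{equation}
\langle F\rangle=2\int_0^1u(1-u)F\,du,\qquad p_1=\frac{t}{1+tu},\qquad p_2=\frac{1+t}{1+tu}.
\end{equation}
Then
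\begin{equation}
f_1=\langle p_1\rangle,\qquad
f_2=\Big\langle\frac{t}{(1+tu)^2}\Big\rangle,\qquad
k\equiv\Big(1+\frac1t\Big)f_1=\langle p_2\rangle,\qquad
P=\langle t\,p_1+2p_1p_2\rangle .
\end{equation}
For $0<u<1$, both $p_1$ and $p_2$ are positive and increasing in $t$. Hence $f_0$, $f_1$, $k$ and $P$ are positive and increasing, and $f_2>0$. The function $k$ runs from $\frac13$ at $t=0$ to $1$ at $t=\infty$. Since $x+\varsigma=\varsigma(1+1/t)$, we have $(x+\varsigma)f_1=\varsigma k$.

\section{Bounds on the Number of $e$-folds}
\label{app:N}

With (\ref{full}), equation (\ref{N}) becomes
\begin{equation}
N=\frac{3}{4A}\int_{x_*}^{x_e}\frac{dx}{(1+x)Q},\qquad
Q=x(x+\varsigma)+(1+x)\frac{b(x+\varsigma)+\beta\varsigma k}{2\ell}.
\end{equation}
For $x_*\le x\le0.9$ we have $\frac13\le k\le k_*$ and $1\le\ell\le\ell_m$. Here $\ell_m=\ell(t_*)$ for points I--III, and $\ell_m=1.06$ for point IV. Since $b\le0$, it follows that $Q_-\le Q\le Q_+$, where
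\begin{gather}
Q_\pm=x(x+\varsigma)+(1+x)\Big[\frac{b_\pm}{2}(x+\varsigma)+c_\pm\Big],\\
b_-=b,\qquad c_-=\frac{\beta\varsigma}{6\ell_m},\qquad b_+=\frac b{\ell_m},\qquad c_+=\frac{\beta\varsigma k_*}{2}.
\end{gather}
Both are quadratic polynomials, positive for $x\ge x_*$, and $Q_\pm(-1)=1-\varsigma=1/A$. Write $Q_\pm=(1+b_\pm/2)(x^2+px+s)$ and $d^2=s-p^2/4$. Partial fractions give
\begin{equation}
J_\pm(x)\equiv\frac1A\int_x^\infty\frac{dx'}{(1+x')Q_\pm}
=\frac{1-p/2}{d}\arctan\frac{d}{x+p/2}-\ln\frac{1+x}{\sqrt{x^2+px+s}} ,
\end{equation}
with the usual continuation to artanh when $d^2<0$.

Next we locate the end of inflation. At all four points $|\gamma|\le0.01$ and $t\le2.5$, so (\ref{eps}) gives $\epsilon_V<0.06$ for $x_*\le x\le0.1$. For $x\ge0.1$ we have $\gamma\le\beta t/3<10^{-3}$, which gives $\epsilon_V<1$ up to $x=0.84$. At $x=0.88$, $\gamma\ge-0.01$ gives $\epsilon_V>1$. Hence $0.84<x_e<0.88$ and $0.36<J_\pm(x_e)<0.41$. Therefore
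\begin{equation}
\frac34\big[J_+(x_*)-0.41\big]<N<\frac34\big[J_-(x_*)-0.36\big].
\end{equation}
Table~\ref{tab:details} gives the intermediate values behind Table~\ref{tab:points}. The last three rows of Table~\ref{tab:points} follow from $V_0=24\pi^2A_sM^4\epsilon_V(1+x_*)^2/\ell$, (\ref{beta}) and (\ref{mw}).

\begin{table}[h]
\centering
\caption{Intermediate quantities at horizon exit.}
\label{tab:details}
\begin{tabular}{lcccc}
\hline\hline
 & I & II & III & IV\\
\hline
$x_*$ & 0.01 & 0.0075 & 0.006 & 0.01\\
$f_0$ & 0.1492 & 0.3448 & 0.5554 & 0.2726\\
$f_1$ & 0.1344 & 0.2758 & 0.3969 & 0.2274\\
$f_2$ & 0.1093 & 0.1774 & 0.2040 & 0.1589\\
$k_*$ & 0.4033 & 0.4827 & 0.5557 & 0.4548\\
$10^3\gamma$ & 4.281 & 2.886 & 2.728 & $-1.435$\\
$10^3\dot\gamma$ & 3.463 & 1.847 & 1.395 & 5.911\\
$10^4\epsilon_V$ & 2.973 & 2.519 & 2.575 & 2.317\\
$1-n_s$ & 0.02595 & 0.02597 & 0.02600 & 0.02598\\
$J_+(x_*)$ & 71.38 & 75.09 & 73.14 & 69.81\\
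$J_-(x_*)$ & 72.20 & 76.47 & 75.10 & 74.83\\
\hline
\end{tabular}
\end{table}

%=====================================================================
\begin{thebibliography}{99}

\bibitem{GL} D.~M.~Ghilencea and H.~M.~Lee, \emph{Weyl gauge symmetry and its spontaneous breaking in the standard model and inflation}, Phys.\ Rev.\ D {\bf 99} (2019) 115007 [arXiv:1809.09174].

\bibitem{LM} Z.~Lalak and P.~Michalak, \emph{Inflation in the Scale Symmetric Standard Model and Weyl geometry}, arXiv:2506.14617.

\bibitem{FHNR} P.~G.~Ferreira, C.~T.~Hill, J.~Noller and G.~G.~Ross, \emph{Scale-independent $R^2$ inflation}, Phys.\ Rev.\ D {\bf 100} (2019) 123516 [arXiv:1906.03415].

\bibitem{G19} D.~M.~Ghilencea, \emph{Weyl $R^2$ inflation with an emergent Planck scale}, JHEP {\bf 10} (2019) 209 [arXiv:1906.11572].

\bibitem{TW} Y.~Tang and Y.-L.~Wu, \emph{Weyl scaling invariant $R^2$ gravity for inflation and dark matter}, Phys.\ Lett.\ B {\bf 809} (2020) 135716 [arXiv:2006.02811].

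\bibitem{GRSZ} J.~Garc\'ia-Bellido, J.~Rubio, M.~Shaposhnikov and D.~Zenh\"ausern, \emph{Higgs-dilaton cosmology: from the early to the late Universe}, Phys.\ Rev.\ D {\bf 84} (2011) 123504 [arXiv:1107.2163].

\bibitem{BKRS} F.~Bezrukov, G.~K.~Karananas, J.~Rubio and M.~Shaposhnikov, \emph{Higgs-dilaton cosmology: an effective field theory approach}, arXiv:1212.4148.

\bibitem{ACT} T.~Louis et al., \emph{The Atacama Cosmology Telescope: DR6 power spectra, likelihoods and $\Lambda$CDM parameters}, arXiv:2503.14452.

\bibitem{Balkenhol} L.~Balkenhol et al., \emph{Inflation at the end of 2025: constraints on $r$ and $n_s$ using the latest CMB and BAO data}, arXiv:2512.10613.

\bibitem{WTW} Q.-Y.~Wang, Y.~Tang and Y.-L.~Wu, \emph{Inflation in Weyl scaling invariant gravity with $R^3$ extensions}, Phys.\ Rev.\ D {\bf 107} (2023) 083511 [arXiv:2301.03744].

\bibitem{Wang} Q.-Y.~Wang, \emph{Inflation in light of ACT/SPT: a new perspective from Weyl gravity}, arXiv:2512.10862.

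\bibitem{McDonald} J.~McDonald, \emph{The scalar spectral index of Standard Model Higgs inflation}, arXiv:2612.15398.

\bibitem{Ellis} J.~Ellis, T.~Gherghetta, K.~Kaneta, W.~Ke and K.~A.~Olive, \emph{Effects of radiative corrections on Starobinsky inflation}, arXiv:2510.15137.

\bibitem{Oda} I.~Oda, \emph{Planck scale from broken local conformal invariance in Weyl geometry}, arXiv:1909.09889.

\bibitem{BS} F.~Bezrukov and M.~Shaposhnikov, \emph{Standard Model Higgs boson mass from inflation: two loop analysis}, JHEP {\bf 07} (2009) 089 [arXiv:0904.1537].

\bibitem{Hamada} Y.~Hamada, H.~Kawai, Y.~Nakanishi and K.~Oda, \emph{Meaning of the field dependence of the renormalization scale in Higgs inflation}, Phys.\ Rev.\ D {\bf 95} (2017) 103524 [arXiv:1610.05885].

\bibitem{SZ} M.~Shaposhnikov and D.~Zenh\"ausern, \emph{Quantum scale invariance, cosmological constant and hierarchy problem}, Phys.\ Lett.\ B {\bf 671} (2009) 162 [arXiv:0809.3406].

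\bibitem{G15} D.~M.~Ghilencea, \emph{Manifestly scale-invariant regularization and quantum effective operators}, arXiv:1508.00595.

\bibitem{CW} S.~Coleman and E.~Weinberg, \emph{Radiative corrections as the origin of spontaneous symmetry breaking}, Phys.\ Rev.\ D {\bf 7} (1973) 1888.

\bibitem{Huang} Q.-G.~Huang, \emph{A polynomial $f(R)$ inflation model}, JCAP {\bf 02} (2014) 035 [arXiv:1309.3514].

\bibitem{CLP} D.~Y.~Cheong, H.~M.~Lee and S.~C.~Park, \emph{Beyond the Starobinsky model for inflation}, Phys.\ Lett.\ B {\bf 805} (2020) 135453 [arXiv:2002.07981].

\bibitem{Planck} Planck Collaboration, \emph{Planck 2018 results. VI. Cosmological parameters}, Astron.\ Astrophys.\ {\bf 641} (2020) A6 [arXiv:1807.06209].

\bibitem{AL} S.~Aoki and H.~M.~Lee, \emph{Weyl gravity extension of Higgs inflation}, arXiv:2207.05484.

\bibitem{Lee} H.~M.~Lee, \emph{Pole inflation from broken noncompact isometry in Weyl gravity}, Phys.\ Rev.\ Lett.\ {\bf 134} (2025) 211001 [arXiv:2411.16944].

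\end{thebibliography}

\end{document}
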